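\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Ueda's peak set theorem]{An elementary proof of Ueda's peak set
theorem for $\sigma$-finite von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the peak set theorem for subdiagonal subalgebras
of $\sigma$-finite von Neumann algebras, which is due to Ueda in the
tracial case and to Blecher and Labuschagne in general. The main tools are
the Krein--Smulian theorem and an inequality for the real part of an
inverse. The proof uses no reduction to the tracial case, Hilbert
transform, noncommutative $L^p$ space, modular theory or unbounded
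operator. Of subdiagonal algebras it needs only the definition.
\end{abstract}

\maketitle

\section{Introduction}

Arveson's subdiagonal algebras \cite{Arv} are the von Neumann algebraic
counterpart of $H^\infty$, and much of the classical theory of Hardy spaces
has been carried over to them. In the presence of a faithful normal tracial
state, Ueda \cite{U} did this for a peak set theorem of Amar and Lederer
\cite{AL}. His result says that each singular state on the ambient von
Neumann algebra $M$ is carried by a peak projection for the subalgebra
which is invisible to all normal functionals. From it he deduced uniqueness
of the predual, an F.~\&~M.~Riesz theorem and a Gleason--Whitney theorem.

Blecher and Labuschagne \cite[Theorem 4.1]{BL} proved the same statement
for maximal subdiagonal subalgebras of any $\sigma$-finite von Neumann
algebra. They start from a Kaplansky type density theorem, which in the
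tracial case is itself a consequence of Ueda's work, and transfer it to the
$\sigma$-finite case by Haagerup reduction \cite{HJX,Xu}. They then use it,
with Ji's Hilbert transform \cite{Ji} on Haagerup's $L^2$ space, to
construct and estimate an inverse for the unbounded object
$1+g+i\tilde g$. Here $g$ is a weighted sum of small projections and
$\tilde g$ is its conjugate. Blecher and Clou\^atre \cite[Theorem 9.4]{BC}
later refined the theorem, with the help of further noncommutative measure
theory, to cover all closed singular projections.

Our proof rests on the observation that no conjugate is needed. It is
enough to have bounded elements of the algebra whose real parts
\emph{dominate} the partial sums of $g$, and whose expectations are under
control. Section 3 produces such elements directly from the definition of a
subdiagonal algebra, using an inequality recalled in Section 2. This one
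step replaces the tracial theorem, the reduction, the density theorem and
the Hilbert transform. The peak set theorem is proved in Section 4, and
Section 5 shows that the same argument handles closed singular projections.

Several of the ideas are borrowed. The plan of Section 4 (add up small
projections, invert, take powers) is that of \cite{U}. Taking weak* limits
of inverses of bounded accretive elements comes from
\cite[Proposition 4.7]{BL}. Our use of the Krein--Smulian theorem is
modelled on the proof of the Hoffman--Rossi theorem for function algebras
(see \cite{HR} and \cite[Chapter IV]{Gam}), with a resolvent doing the work
of the exponential there.

We never use maximality of the subdiagonal algebra. According to the recent
preprint \cite{Max}, maximality is in any case automatic. Nothing below
depends on that result. We have seen its statement but not its proof, so we
cannot rule out an overlap with the method of Section 3, and we claim no
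priority for Theorem \ref{major} taken by itself.

We finish with notation and background. Throughout, $M$ is a von Neumann
algebra and $\E$ is a faithful normal conditional expectation of $M$ onto a
von Neumann subalgebra $D$. We fix a \emph{subdiagonal algebra} $A$ with
respect to $\E$. This means that $A$ is a weak* closed unital subalgebra of
$M$, that $A\cap A^*=D$, that $\E$ is multiplicative on $A$, and that
$A+A^*$ is weak* dense in $M$. Here $A^*$ is the set of adjoints of
elements of $A$, whereas $M_*$, $M^*$ and $M^{**}$ are the predual, dual
and bidual of $M$. The subspace $A_0=A\cap\ker\E$ is weak* closed. We write
$\re x=(x+x^*)/2$ and identify scalars with multiples of the identity.
A \emph{peak projection} for $A$ is a projection in $M^{**}$ which is the
weak* limit of the powers of a contraction in $A$.

Beyond the basics of von Neumann algebras we use the following textbook
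facts.
\begin{itemize}
\item (Krein--Smulian \cite[Theorem V.12.1]{Con}.) A convex subset of a
dual Banach space is weak* closed if its intersection with every closed
ball centred at $0$ is weak* closed.
\item (\cite[Theorems III.2.14 and III.3.8]{Tak}.) The singular functionals
on $M$ are those supported on a certain central projection of $M^{**}$, so
$|\varphi|$ is singular whenever $\varphi$ is. If $\varphi$ is a singular
state, then each nonzero projection in $M$ dominates a nonzero projection
$e\in M$ with $\varphi(e)=0$.
\end{itemize}

\section{Peak projections and accretive elements}

Both lemmas in this section are well known, and we include their short
proofs. The first is our source of peak projections (compare
\cite[Lemma 3.7]{Hay}). Expanding $(1-2w)^*(1-2w)$ shows that its
hypothesis can be written in two ways:
\begin{equation}\label{disc}
w^*w\le \re w \quad\Longleftrightarrow\quad \|1-2w\|\le 1 .
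\end{equation}

\begin{lemma}\label{powers}
Let $w$ be an element of a von Neumann algebra $N$ with $w^*w\le\re w$.
Then $a=1-w$ is a contraction, and $(a^n)$ converges weak* in $N$ to a
projection $r$ with $wr=0$.
\end{lemma}

\begin{proof}
Let $N$ act on a Hilbert space. We have
$a^*a=1-2\re w+w^*w\le 1-w^*w$. So $a$ is a contraction, and for each
vector $\xi$,
$$\|a^nw\xi\|^2=\|wa^n\xi\|^2\le\|a^n\xi\|^2-\|a^{n+1}\xi\|^2\to0 .$$
Thus $a^n\to0$ strongly on the closure of the range of $w$. The orthogonal
complement of this range is $\ker w^*$. It equals $\ker w$, because the
contractions $a$ and $a^*$ have the same fixed vectors. Hence the bounded
sequence $(a^n)$ converges strongly, and so weak*, to the projection onto
$\ker w$.
\end{proof}

\begin{lemma}\label{inverse}
Suppose that $f\in A$, $b\in M_{\rm sa}$ and $\re f\ge b\ge\delta$ for a
scalar $\delta>0$. Then $f$ has an inverse $w\in A$, with
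$\|w\|\le1/\delta$ and $\E(w)=\E(f)^{-1}$, and
$$w^*bw\le\re w\le b^{-1}.$$
\end{lemma}

\begin{proof}
For small $s>0$ we have $\|1-sf\|^2\le1-2s\delta+s^2\|f\|^2<1$, so $f$ is
invertible in $A$ by the Neumann series. Since $\E$ is a unital
homomorphism on $A$, we get $\E(w)=\E(f)^{-1}$. Next,
$\re w=w^*(\re f)w\ge w^*bw$. This gives $\delta\|w\|^2\le\|w\|$, and also
\[
0\le(w-b^{-1})^*\,b\,(w-b^{-1})=w^*bw-2\re w+b^{-1}\le b^{-1}-\re w .
\qedhere
\]
\end{proof}

\section{A Hoffman--Rossi type result}

In this section $M$ need not be $\sigma$-finite. Consider the convex cone
$$C=\{g\in M_{\rm sa}:\text{ for every } t>0 \text{ there is } x\in A_0
\text{ with } g\le t+\re x\}.$$
The definition places no bound on $x$. The key point is that one inversion
supplies a bound, uniformly for $g$ in the unit ball.

\begin{lemma}\label{bounded}
If $g\in C$, $\|g\|\le1$ and $0<t\le\frac12$, then there is $y\in A_0$ with
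$\|y\|\le3/t$ and $g\le3t+\re y$.
\end{lemma}

\begin{proof}
Choose $x\in A_0$ with $g\le t+\re x$, and let $f=1+t^2+tx$. Then
$\re f\ge1+tg\ge\frac12$. By Lemma \ref{inverse}, $w=f^{-1}$ lies in $A$,
has norm at most $2$, and satisfies
$$\E(w)=(1+t^2)^{-1}\ge1-t^2,\qquad
\re w\le(1+tg)^{-1}\le1-tg+2t^2 .$$
The last inequality holds because $(1+s)^{-1}\le1-s+2s^2$ for
$s\ge-\frac12$. Put $y=(\E(w)-w)/t$. Then $y\in A_0$ and $\|y\|\le3/t$, and
subtracting the two displayed estimates gives $\re y\ge g-3t$.
\end{proof}

\begin{theorem}\label{major}
For every $b\in M_{\rm sa}$ and $\varepsilon>0$ there is $f\in A$ with
$$\re f\ge b\qquad\text{and}\qquad\E(f)=\E(b)+\varepsilon .$$
\end{theorem}

\begin{proof}
We first show that $C$ is weak* closed. Let $(g_i)$ be a net of
contractions in $C$ with weak* limit $g$. Fix $t\in(0,\frac12]$, and choose
$y_i$ for $g_i$ as in Lemma \ref{bounded}. The net $(y_i)$ is bounded, so
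it has a weak* cluster point $y\in A_0$. As $M_+$ is weak* closed,
$g\le3t+\re y$. Since $t$ was arbitrary, $g\in C$. Thus the convex cone $C$
meets the closed unit ball, and hence each multiple of that ball, in a
weak* closed set. By the Krein--Smulian theorem $C$ is weak* closed.

Taking real parts in the density of $A+A^*$, we find a net $(x_i)$ in $A$
with $\re x_i\to b$ weak*. The elements $\re(x_i-\E(x_i))$ belong to $C$,
and they converge weak* to $b-\E(b)$ because $\E$ is normal. So
$b-\E(b)\in C$, and there is $x\in A_0$ with
$b-\E(b)\le\varepsilon+\re x$. Take $f=\E(b)+\varepsilon+x$.
\end{proof}

\section{The peak set theorem for $\sigma$-finite $M$}

The following is \cite[Theorem 4.1]{BL}, with the maximality hypothesis
omitted.

\begin{theorem}\label{main}
Suppose that $M$ is $\sigma$-finite, that $A$ is a subdiagonal algebra in
$M$, and that $\varphi\in M^*$ is singular and nonzero. Then there are a
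contraction $a\in A$ and a projection $p\in M^{**}$ such that
\begin{enumerate}
\item $a^n\to p$ weak* in $M^{**}$;
\item $a^n\to0$ weak* in $M$; equivalently, $\psi(p)=0$ for every
$\psi\in M_*$;
\item $|\varphi|(p)=|\varphi|(1)$.
\end{enumerate}
\end{theorem}

From now on $M$ is $\sigma$-finite, so it has a faithful normal state
$\nu$. Replacing $\nu$ by $\nu\circ\E$, we may assume that
$\nu=\nu\circ\E$. The contraction $a$ will be $1-w$, with $w$ as in the
next result.

\begin{proposition}\label{limit}
Let $1\le b_1\le b_2\le\cdots$ be elements of $M$ with
$K=\sup_m\nu(b_m)<\infty$. Then there is $w\in A$ such that $(1-w)^n\to0$
weak* in $M$ and
\begin{equation}\label{west}
w^*w\le\re w\le b_m^{-1},\qquad m\in\mathbb{N}.
\end{equation}
\end{proposition}

\begin{proof}
Put $d_k=\E(b_k)+1$. By Theorem \ref{major} there are $f_k\in A$ with
$\re f_k\ge b_k$ and $\E(f_k)=d_k$. Let $w_k=f_k^{-1}\in A$. Applying Lemma
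\ref{inverse} with $b=1$ and with $b=b_m$, and using \eqref{disc}, we get
$$\E(w_k)=d_k^{-1},\qquad\|1-2w_k\|\le1,\qquad
\re w_k\le b_m^{-1}\quad(k\ge m).$$
Some subnet of $(w_k)$ converges weak* to an element $w\in A$. The two
inequalities pass to the limit, and by \eqref{disc} they give \eqref{west}.

By Lemma \ref{powers}, the powers of $1-w$ converge weak* in $M$ to a
projection $r$ with $wr=0$. As $A$ is weak* closed, $r\in A\cap A^*=D$.
Hence $rd_k^{-1}r=\E(rw_kr)$, and the Cauchy--Schwarz inequality gives
$$\nu(r)^2=\nu\bigl(d_k^{1/2}\,d_k^{-1/2}r\bigr)^2
\le\nu(d_k)\,\nu(rd_k^{-1}r)\le(K+1)\,\nu(rw_kr).$$
Along the subnet, the right side tends to $(K+1)\,\nu(rwr)=0$. Since $\nu$
is faithful, $r=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $\varphi$ by $|\varphi|/\|\varphi\|$, we may assume that
$\varphi$ is a singular state. By the second fact quoted in the
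introduction, a maximal orthogonal family of nonzero projections in
$\ker\varphi$ has sum $1$. Taking complements of large finite subsums, we
obtain projections $p_1\ge p_2\ge\cdots$ in $M$ with $\varphi(p_k)=1$ and
$\nu(p_k)\le2^{-k}$. Set
$$b_m=1+p_1+\cdots+p_m .$$
Then $\nu(b_m)\le2$. Let $w$ be given by Proposition \ref{limit}, and put
$a=1-w$.

By Lemma \ref{powers} with $N=M^{**}$, the element $a$ is a contraction
whose powers converge weak* in $M^{**}$ to a projection $p$. This is (1).
Proposition \ref{limit} gives (2), whose two forms are equivalent because
$\psi(p)=\lim_n\psi(a^n)$.

Finally, $b_mp_m=(m+1)p_m$ and $\varphi(p_m)=1$, so \eqref{west} yields
$$\varphi(w^*w)\le\varphi(b_m^{-1})=\varphi(b_m^{-1}p_m)=\frac1{m+1},
\qquad m\in\mathbb{N}.$$
Thus $\varphi(w^*w)=0$. By the Cauchy--Schwarz inequality,
$\varphi(a^n)-\varphi(a^{n+1})=\varphi(a^nw)=0$ for all $n\ge0$. Therefore
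$\varphi(p)=\lim_n\varphi(a^n)=1$, which is (3).
\end{proof}

\section{Consequences}

The applications in \cite[Section 5]{BL} are deduced there from the peak
set theorem, so they may now be based on the proof above. They include
uniqueness of the predual, the Lebesgue decomposition, and the
F.~\&~M.~Riesz and Gleason--Whitney theorems. They also include the weak*
density of the unit ball of $A+A^*$ in that of $M$, which in \cite{BL} had
to be established before the peak set theorem.

Proposition \ref{limit} also gives the version for closed projections, due
to Blecher and Clou\^atre \cite{BC}. A projection in $M^{**}$ is
\emph{closed} if it is the weak* limit of a decreasing net of positive
contractions in $M$.

\begin{corollary}
Let $A$ be a subdiagonal algebra in a $\sigma$-finite von Neumann algebra
$M$, and let $q\in M^{**}$ be a closed projection annihilated by $M_*$.
Then $q\le p$ for some peak projection $p$ for $A$ which is also
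annihilated by $M_*$.
\end{corollary}

\begin{proof}
Since $\nu(q)=0$, there are $g_k\in M$ with $q\le g_k\le1$ and
$\nu(g_k)\le2^{-k}$. Then $g_kq=q$, so $b_m=1+g_1+\cdots+g_m$ satisfies
$b_mq=(m+1)q$. Take $w$ from Proposition \ref{limit}. As before, the powers
of $1-w$ converge weak* in $M^{**}$ to a peak projection $p$ annihilated by
$M_*$. By \eqref{west}, $qw^*wq\le q/(m+1)$ for all $m$. Hence $wq=0$, and
so $pq=q$.
\end{proof}

\end{document}
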